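\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{{\rm G}}
\newcommand{\B}{{\rm B}}
\renewcommand{\H}{{\rm H}}
\newcommand{\T}{{\rm T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\w}{\overline{w}}
\newcommand{\Pd}{\mathscr{P}_{\G,\odot}}
\newcommand{\Pt}{\mathscr{P}_{\G,t}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title{Wilson lines and dual Poisson-Lie groups:\\ a short proof of a theorem of Shen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
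\maketitle

\begin{abstract}
Shen realized the Poisson algebra $\cO(\G^*)$ of the dual of an adjoint semisimple group $\G$ as a quotient of the Weyl group invariants in the coordinate ring of a moduli space of $\G$-local systems on a punctured disk. We prove this theorem, in all types, without quantum groups or braid group actions. The key observation is that the cluster bracket between two Wilson lines of a triangle is forced by the bracket of each of the three Wilson lines with itself.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\G$ be a complex semisimple group of adjoint type, with rank $r$ and Weyl group $W$, and let $\G^*$ be its dual for the standard Poisson-Lie structure. Write $\odot$ for a disk with one puncture and two marked boundary points. The moduli space $\Pd$ of Goncharov and Shen \cite{GS} has a cluster Poisson bracket, a birational action of $W$, and regular functions $\mu_1,\dots,\mu_r$ called the outer monodromies.

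This note gives a short proof of the following theorem of Shen. We include in the statement, and prove, the facts needed to make sense of the quotient.

\begin{theorem}[{\cite[Theorem 1.2]{S1}}]\label{main}
The ring $\cO(\Pd)$ of regular functions is closed under the cluster bracket, $W$ acts on it by Poisson automorphisms, and the $\mu_i$ are $W$-invariant and Poisson central. Let $\mathcal I\subset\cO(\Pd)^W$ be the ideal generated by the elements $\mu_i-1$. Then there is an isomorphism of Poisson algebras
\[
\cO(\Pd)^W\big/\,\mathcal I\;\cong\;\cO(\G^*).
\]
\end{theorem}

In \cite{S1} the two brackets are compared by way of quantization. That proof uses the homomorphism of \cite{GS} from $\mathcal U_q(\g)$ to the quantized moduli space, the cluster nature of the $W$-action, the semiclassical limit of De Concini, Kac and Procesi \cite{DKP}, and a comparison of Lusztig's braid group action with a geometric one. The invariants are computed using Steinberg's results on regular elements and the Chevalley restriction theorem.

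None of these is needed here. The invariants are found by taking an integral closure, and the brackets are compared by an explicit formula. A point of $\Pd$ consists of two Wilson lines $b_1,b_2$, which lie in opposite Borel subgroups, and a flag fixed by $b_1b_2^{-1}$. Let $R$ be the standard classical $r$-matrix, normalized as in \eqref{R}.

\begin{theorem}\label{formula}
The cluster Poisson bivector is regular on $\Pd$, and in every representation of $\G$
\[
\{b_j\overset{\otimes}{,}\,b_k\}=[R,\;b_j\otimes b_k],\qquad 1\le j\le k\le 2.
\]
\end{theorem}

To prove it we cut $\odot$ into two triangles. A triangle has a Wilson line at each vertex, and each of them is a Poisson map to $\G$. What has to be found is the bracket between two different Wilson lines $a$ and $b$. The third one is essentially $a^{-1}b$, so polarization determines this bracket up to a symmetric tensor in the Cartan subalgebra. That tensor vanishes because the third Wilson line takes values in a Borel subgroup.

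From cluster theory we use only the construction of the bracket in \cite{GS}, together with its independence of choices. Both are presupposed by the statement in \cite{S1}, and we recall them in Section \ref{cluster}. The paper \cite{S1} has two further theorems: it identifies $\cO(\mathscr P_{\G,\mathbb S})$ with a ring of universally Laurent polynomials, and it constructs a basis of $\cO(\G^*)$. We neither use nor reprove them.

Let us indicate the closest earlier work. The formula in Theorem \ref{formula} is the familiar description of $\G^*$ inside the double, due to Semenov-Tian-Shansky \cite{STS}. Brackets of this shape on spaces of flat connections were introduced by Fock and Rosly \cite{FR}, and Boalch \cite{Bo} interpreted $\G^*$ as a space of Stokes data. In type $A$, Chekhov and Shapiro \cite{CS} derived the $r$-matrix relations for a triangle from planar networks; see also \cite[\S7.4]{Be}. Thus Proposition \ref{key} is known in type $A$, and our contribution is the argument for it, which works in every type. Lemma \ref{FG} is due to Fock and Goncharov \cite{FG}. Wilson lines on $\mathscr P_{\G,\mathbb S}$ and their behavior under gluing were studied by Ishibashi and Oya \cite{IO}, who treat quantum Wilson lines in \cite{IO2}. Cluster realizations of quantum groups were constructed in \cite{SS,Ip,GS}, and Shen \cite{S2} built on the last of these to obtain a quantum version of Theorem \ref{main} in types $ADE$.

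\section{Preliminaries}

\subsection{Notation}

Fix opposite Borel subgroups $\B_\pm$ and put $\H=\B_+\cap\B_-$. The Lie algebras are $\g,\fb_\pm,\h$, the simple roots are $\alpha_1,\dots,\alpha_r$, and $b\mapsto[b]_0$ denotes either projection $\B_\pm\to\H$. Fix a pinning $p$ over $(\B_+,\B_-)$. It provides simple root subgroups $x_i:\C\to\B_+$ and a lift $\w$ of the longest element $w_0\in W$. As $\G$ is adjoint, $\w^2=1$.

A dot denotes the adjoint action of $\G$ on Borel subgroups, on $\g$, or diagonally on $\g\otimes\g$. For $S\in\g\otimes\g$ we abbreviate $({\rm Ad}_g\otimes{\rm Ad}_{g'})S$ to $(g\otimes g')S$, and write $S^{21}$ for the flip of $S$. We put $u\wedge v=u\otimes v-v\otimes u$.

Let $(\,,)$ be the invariant form on $\g$ for which $d_i=2/(\alpha_i,\alpha_i)$ are the multipliers of the cluster structure. It identifies $\lambda\in\h^*$ with an element $\lambda^\sharp\in\h$. Let $\Omega\in\g\otimes\g$ be its Casimir tensor and $\Omega_0$ the component of $\Omega$ in $\h\otimes\h$. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$, and set
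\begin{equation}\label{R}
\Lambda=\sum_{\alpha>0}e_\alpha\wedge e_{-\alpha},\qquad
R=\Lambda+\Omega=\Omega_0+2\sum_{\alpha>0}e_\alpha\otimes e_{-\alpha}\;\in\;\fb_+\otimes\fb_-.
\end{equation}
The tensor $\Omega$ is symmetric and $\G$-invariant, while $\Lambda$ is $\H$-invariant and $\w\cdot\Lambda=-\Lambda$. Hence
\begin{equation}\label{Rfacts}
R-R^{21}=2\Lambda,\qquad \w\cdot R^{21}=R,\qquad R-g\cdot R=\Lambda-g\cdot\Lambda\quad(g\in\G).
\end{equation}

\subsection{Brackets of group-valued maps}

Let $X$ be an irreducible variety with a rational bivector $\Pi$, so that $\{f,f'\}=(df\otimes df')(\Pi)$. For rational maps $a,b$ from $X$ to $\G$, put
\[
\theta_a=da\,a^{-1},\qquad \br ab=(\theta_a\otimes\theta_b)(\Pi).
\]
Thus $\br ab$ is a function with values in $\g\otimes\g$, and $\{a\overset{\otimes}{,}\,b\}$ is the matrix product of $\br ab$ with $a\otimes b$. We have
\[
\theta_{ab}=\theta_a+a\cdot\theta_b,\qquad \theta_{a^{-1}}=-a^{-1}\cdot\theta_a,\qquad \br ba=-\br ab^{21}.
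\]
In particular, the involution $a^\dagger=\w a^{-1}\w$ satisfies
\begin{equation}\label{dagger}
\theta_{a^\dagger}=-a^\dagger\w\cdot\theta_a.
\end{equation}
The map $a$ is \emph{Poisson}, for the standard structure on $\G$, if $\br aa=\Lambda-a\cdot\Lambda$. An identity of this kind may be checked after pulling back along any dominant Poisson map to $X$.

\begin{lemma}\label{ops}
If $a$ is Poisson, then so is $a^\dagger$. If $a$ and $b$ are Poisson and $\br ab=0$, then $ab$ is Poisson.
\end{lemma}

\begin{proof}
Since $a^\dagger\w a=\w$, we have $\br{a^\dagger}{a^\dagger}=a^\dagger\w\cdot(\Lambda-a\cdot\Lambda)=\Lambda-a^\dagger\cdot\Lambda$. For the product, $\br{ab}{ab}=(\Lambda-a\cdot\Lambda)+a\cdot(\Lambda-b\cdot\Lambda)=\Lambda-ab\cdot\Lambda$.
\end{proof}

\subsection{The dual Poisson-Lie group}

For $(b_1,b_2)\in\B_+\times\B_-$, put $\mu_i=\alpha_i([b_1]_0[b_2]_0)$. The dual group is the connected subgroup
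\[
\G^*=\{(b_1,b_2)\in\B_+\times\B_-\mid [b_1]_0[b_2]_0=1\}.
\]
As a variety, $\B_+\times\B_-\cong\G^*\times\H$, with second projection $[b_1]_0[b_2]_0$. The $\alpha_i$ are coordinates on $\H$, so the functions $\mu_i-1$ generate the ideal of $\G^*$.

The diagonal copy of $\g$ and ${\rm Lie}(\G^*)$ are complementary isotropic subalgebras of $\g\oplus\g$ for the form $Q((x,y),(x',y'))=(x,x')-(y,y')$. The Poisson structure of $\G^*$ is the unique multiplicative bivector whose derivative at the identity is dual to the Lie bracket of $\g$; see \cite[Ch.~1]{CP}. Its scale depends on that of the pairing. We use $-\frac12Q$, which gives the normalization of \cite{S1} (Example \ref{sl2}). The sign is immaterial for Theorem \ref{main}, because inversion changes the sign of a multiplicative bivector.

The next lemma is standard \cite{STS}. We prove it to fix the constants.

\begin{lemma}\label{dual}
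The equations
\begin{equation}\label{bb}
\br{b_j}{b_k}=R-(b_j\otimes b_k)R,\qquad 1\le j\le k\le2,
\end{equation}
define a bivector on $\B_+\times\B_-$ for which the $\mu_i$ are central. It restricts to the Poisson structure of $\G^*$.
\end{lemma}

\begin{proof}
The right side of \eqref{bb} lies in $\fb_+\otimes\g$ if $j=1$, lies in $\g\otimes\fb_-$ if $k=2$, and is skew if $j=k$. So \eqref{bb} defines a bivector on $\B_+\times\B_-$. For $k=1,2$ we have
\[
\br{b_1}{b_k}=R-(b_1\otimes b_k)R,\qquad \br{b_2}{b_k}=-R^{21}+(b_2\otimes b_k)R^{21}.
\]
Extend $\alpha_i$ to $\g$ by zero on the root spaces. It is $\B_\pm$-invariant on $\fb_\pm$, so $\alpha_i\otimes1$ sends these two tensors to $\alpha_i^\sharp-b_k\cdot\alpha_i^\sharp$ and its negative. Since $d\log\mu_i=\alpha_i(\theta_{b_1}+\theta_{b_2})$, the $\mu_i$ are central. In particular, the bivector is tangent to $\G^*$.

In the right trivialization the bivector equals $\rho-{\rm Ad}_{(b_1,b_2)}\rho$, where $\rho\in\bigwedge^2(\g\oplus\g)$ has blocks $\rho_{jk}=\Lambda+(k-j)\Omega$. It is therefore multiplicative, with derivative $\delta(z)=-{\rm ad}_z\rho$. From the blocks we read off $Q(\rho,\zeta\otimes v)=-Q(\zeta,v)$ for all $\zeta\in\g\oplus\g$ and all diagonal $v$. Hence, for diagonal $u$ and $v$,
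\[
Q(\delta(z),u\otimes v)=Q(\rho,[z,u]\otimes v)-Q(\rho,[z,v]\otimes u)=-2\,Q(z,[u,v]).
\]
This says that $\delta$ is dual to the Lie bracket of $\g$ under $-\frac12Q$.
\end{proof}

\begin{example}\label{sl2}
For ${\rm PGL}_2$, write
\[
b_1=\begin{pmatrix}\kappa&e\kappa^{-1}\\0&\kappa^{-1}\end{pmatrix},\qquad
b_2=\begin{pmatrix}\kappa^{-1}&0\\ \kappa f&\kappa\end{pmatrix},\qquad k=\kappa^2.
\]
Here $R=\frac12(E_{11}-E_{22})^{\otimes2}+2E_{12}\otimes E_{21}$, and \eqref{bb} gives $\{k,e\}=2ek$, $\{k,f\}=-2fk$ and $\{e,f\}=2(k^{-1}-k)$. These are the brackets of \cite[Example 2.3]{S1}.
\end{example}

\section{Moduli spaces of $\G$-local systems}

\subsection{Definition}\label{defn}

Let $\mathcal B$ be the variety of Borel subgroups, also called flags. Every pinning has the form $gp$ for a unique $g\in\G$, and lies over the pair of flags $(g\cdot\B_+,g\cdot\B_-)$. Its \emph{opposite} $(gp)^*=g\w p$ lies over the reversed pair.

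For a marked surface $\mathbb S$, a point of $\mathscr P_{\G,\mathbb S}$ is a $\G$-local system equipped with a monodromy-invariant flag at each puncture, a flag at each marked point, and, on each boundary interval, a pinning over the flags at its two ends. We need two surfaces.

\paragraph{The triangle $t$.}
There are flags $\B_1,\B_2,\B_3$ and pinnings $p_{jk}$ over $(\B_j,\B_k)$, with $p_{kj}=p_{jk}^*$. Use the action of $\G$ to make $p_{12}=p$, and write $p_{13}=ap$ and $p_{32}=bp$. Then
\[
\Pt=\{(a,b)\in\B_+\times\B_-\mid a\cdot\B_-=b\cdot\B_+\},
\]
the common flag being $\B_3$. The \emph{Wilson line} at the vertex $k\in\mathbb Z/3$ is the element $a_k\in\B_+$ such that $p_{k,k+1}=gp$ and $p_{k,k-1}=ga_kp$ for some $g$. Since $p_{21}=\w p$, $p_{23}=b\w p$ and $p_{31}=a\w p$, we get
\begin{equation}\label{three}
a_1=a,\qquad a_2=b^\dagger,\qquad a_3=\w a^{-1}b.
\end{equation}

\paragraph{The disk $\odot$.}
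Let $m_1,m_2$ be the marked points. Let $p_1$ be the pinning on the interval from $m_1$ to $m_2$, and $p_2$ the pinning on the interval from $m_2$ to $m_1$. Trivialize the local system along the first interval so that $p_1=p$. Transporting $p_2^*$ to this interval past $m_j$ gives a pinning $b_jp$. It shares the flag at $m_j$ with $p$, so $b_1\in\B_+$ and $b_2\in\B_-$. The monodromy is $b_1b_2^{-1}$, and the only remaining datum is the flag at the puncture. Thus, as in \cite{S1},
\[
\Pd=\{(b_1,b_2,\B)\in\B_+\times\B_-\times\mathcal B\mid b_1b_2^{-1}\in\B\}.
\]
Let $\pi:\Pd\to\B_+\times\B_-$ be the projection. The outer monodromies are the pull-backs of the functions $\mu_i$. Where $b_1b_2^{-1}$ is regular semisimple, the fibers of $\pi$ are $W$-torsors, and this defines the birational action of $W$.

The map $(b_1,b_2,\B)\mapsto(b_1b_2^{-1},\B,[b_1]_0)$ identifies $\Pd$ with an open subset of $\widetilde\G\times\H$, where $\widetilde\G=\{(g,\B)\mid g\in\B\}$ is a bundle over $\mathcal B$ with fiber $\B_+$. So $\Pd$ is smooth and irreducible.

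\paragraph{Gluing.}
Cut $\odot$ into two triangles $t$ and $t'$, with the puncture as the third vertex of each.
\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw (0,0) circle (2);
\draw (0,2)--(0,0.1);
\draw (0,-2)--(0,-0.1);
\draw (0,0) circle (0.1);
\fill (0,2) circle (0.07);
\fill (0,-2) circle (0.07);
\node at (0,2.35) {$m_1$};
\node at (0,-2.4) {$m_2$};
\node at (-3.1,0) {$p_1=p_{12}$};
\node at (3.1,0) {$p_2=p'_{12}$};
\node at (-1.25,0) {$t$};
\node at (1.25,0) {$t'$};
\node at (-0.25,1.65) {\scriptsize $1$};
\node at (-0.25,-1.65) {\scriptsize $2$};
\node at (-0.35,0) {\scriptsize $3$};
\node at (0.3,1.65) {\scriptsize $2'$};
\node at (0.3,-1.65) {\scriptsize $1'$};
\node at (0.4,0) {\scriptsize $3'$};
\end{tikzpicture}
\end{center}
The gluing map $\gamma:\Pt\times\mathscr P_{\G,t'}\to\Pd$ matches $p'_{23}=b'\w p$ with $p_{13}=ap$, and $p'_{31}=a'\w p$ with $p_{32}=bp$. The transports from $t'$ to $t$ across the two cuts are therefore $a\w b'^{-1}$ and $b\w a'^{-1}$. Applying them to $p_2^*=\w p$ shows that $\gamma$ is given by
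\begin{equation}\label{glue}
b_1=a\,b'^{\dagger},\qquad b_2=b\,a'^{\dagger},\qquad \B=a\cdot\B_-=b\cdot\B_+.
\end{equation}
Its image is the dense open set where $\B$ is opposite to both $\B_+$ and $\B_-$.

\subsection{Cluster Poisson structures}\label{cluster}

The cluster bracket is constructed in three steps; see \cite{GS}, the summary in \cite[\S3.2]{S1}, and \cite[\S4]{IO} for the formulation with Wilson lines. Results of \cite{GS} are numbered as they are quoted in \cite{S1}.

\begin{enumerate}
\item[(C1)] The elementary seed of \cite{FG} attached to $\alpha_i$ is the torus $\T_i=\{x_i(s)h\mid s\in\C^\times,\ h\in\H\}$, with cluster coordinates $s$, $\alpha_i(h)/s$ and $\alpha_j(h)$ for $j\neq i$. Its quiver encodes the bracket
\begin{equation}\label{elem}
\{\alpha_j(h),s\}=(\alpha_j,\alpha_i)\,\alpha_j(h)\,s,\qquad\{\alpha_j(h),\alpha_l(h)\}=0\qquad(1\le j,l\le r).
\end{equation}
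For a reduced word ${\bf i}=(i_1,\dots,i_N)$ of $w_0$, the amalgamation of $\T_{i_1},\dots,\T_{i_N}$ is the open torus
\[
\T_{\bf i}=\{x_{i_1}(s_1)\cdots x_{i_N}(s_N)h\mid s_n\in\C^\times,\ h\in\H\}\subset\B_+.
\]
A letter $i$ occurring in positions $n_1<\dots<n_m$ contributes the cluster coordinates $s_{n_1},\ s_{n_2}/s_{n_1},\ \dots,\ \alpha_i(h)/s_{n_m}$. The amalgamated bracket is the one for which multiplication $\T_{i_1}\times\dots\times\T_{i_N}\to\T_{\bf i}$ is Poisson.

\item[(C2)] A vertex $k$ of $t$ and a word ${\bf i}$ give a seed for $\Pt$. It consists of the coordinates of $a_k$ in $\T_{\bf i}$, with the brackets of (C1), and of $r$ more frozen coordinates on the side opposite to $k$, which we will not need. The seeds for all $k$ and ${\bf i}$ are mutation equivalent \cite[\S5.3 and Theorem 5.11]{GS}, so they define one and the same bracket on $\Pt$.

\item[(C3)] A seed for $\Pd$ is the amalgamation of seeds for $t$ and $t'$. In other words, the cluster bracket on $\Pd$ is the one for which $\gamma$ is Poisson, its source carrying the product bracket.
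\end{enumerate}

\begin{lemma}[Fock--Goncharov]\label{FG}
The Wilson lines $a_1,a_2,a_3:\Pt\to\G$ are Poisson.
\end{lemma}

\begin{proof}
By (C1), (C2) and Lemma \ref{ops}, it is enough to show that the inclusion $g=x_i(s)h$ of $\T_i$ in $\G$ is Poisson. Put $\alpha=\alpha_i$, and choose $e_\alpha$ so that $x_i(s)=\exp(se_\alpha)$. The bivector \eqref{elem} is $\partial\wedge s\partial_s$, where $\partial$ is the invariant vector field on $\H$ given by $\alpha^\sharp$. Since $\theta_g(\partial_s)=e_\alpha$ and $\theta_g(\partial)=x_i(s)\cdot\alpha^\sharp\in\alpha^\sharp+\C e_\alpha$, we get $\br gg=s\,\alpha^\sharp\wedge e_\alpha$.

The nilradicals of the two opposite minimal parabolic subalgebras attached to $\alpha$ are dual modules over their common Levi subgroup. Hence $x_i(s)$ fixes $\Lambda-e_\alpha\wedge e_{-\alpha}$. As $x_i(s)\cdot e_{-\alpha}\in e_{-\alpha}+s\alpha^\sharp+\C e_\alpha$, we also get $\Lambda-g\cdot\Lambda=s\,\alpha^\sharp\wedge e_\alpha$.
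\end{proof}

\section{Proofs}

\subsection{Two Wilson lines of a triangle}

\begin{proposition}\label{key}
On $\Pt$, the maps $a$ and $b$ are Poisson and $\br ab=R$.
\end{proposition}

\begin{proof}
The maps $a=a_1$ and $b=a_2^\dagger$ are Poisson by Lemmas \ref{FG} and \ref{ops}. Put $C=\br ab$, a function with values in $\fb_+\otimes\fb_-$. By \eqref{three} we have $b=a\w a_3$, and so
\begin{equation}\label{diff}
\theta_b-\theta_a=a\w\cdot\theta_{a_3}.
\end{equation}
Evaluate the tensor square of \eqref{diff} on the cluster bivector $\Pi$. Since $a$, $b$ and $a_3$ are Poisson,
\[
(\Lambda-b\cdot\Lambda)+(\Lambda-a\cdot\Lambda)-C+C^{21}
=a\w\cdot(\Lambda-a_3\cdot\Lambda)=-a\cdot\Lambda-b\cdot\Lambda.
\]
Thus $C-C^{21}=2\Lambda=R-R^{21}$. The tensor $S=C-R$ is therefore symmetric. It lies in $\fb_+\otimes\fb_-$, hence also in $\fb_-\otimes\fb_+$, and so $S\in\h\otimes\h$.

The form $\theta_{a_3}$ takes values in $\fb_+$, so $\theta_b-\theta_a$ takes values in $a\cdot\fb_-$ by \eqref{diff}. Using \eqref{Rfacts}, we find that
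\[
\big(\theta_a\otimes(\theta_b-\theta_a)\big)(\Pi)=C-(R-a\cdot R)=S+a\cdot R
\]
lies in $\g\otimes(a\cdot\fb_-)$. So does $a\cdot R$. Consequently $S\in\h\otimes(\h\cap a\cdot\fb_-)$.

It remains to see that $\h\cap a\cdot\fb_-=0$ for generic $a$. Let $\eta$ be in this intersection. Then $a^{-1}\cdot\eta-\eta$ lies in $\fb_-\cap[\fb_+,\fb_+]=0$, so $a$ fixes $\eta$. Write $a=x_{i_1}(s_1)\cdots x_{i_N}(s_N)h$. The coefficient of $x_i'(0)$ in $a\cdot\eta$ is $-\alpha_i(\eta)\sum_{i_n=i}s_n$. For generic $a$ all these sums are nonzero, which forces $\eta=0$. Hence $S=0$.
\end{proof}

\subsection{Proof of Theorem \ref{formula}}

By (C3) we may compute on $\Pt\times\mathscr P_{\G,t'}$, where every bracket between a primed and an unprimed map is zero. By \eqref{glue} and Lemma \ref{ops}, the maps $b_1$ and $b_2$ are Poisson. This is \eqref{bb} for $j=k$. Next, \eqref{dagger} and \eqref{glue} give
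\[
\theta_{b_1}=\theta_a-b_1\w\cdot\theta_{b'},\qquad\theta_{b_2}=\theta_b-b_2\w\cdot\theta_{a'}.
\]
By Proposition \ref{key}, $\br ab=R$ and $\br{b'}{a'}=-R^{21}$. Therefore
\[
\br{b_1}{b_2}=R-(b_1\otimes b_2)(\w\cdot R^{21})=R-(b_1\otimes b_2)R.
\]
So \eqref{bb} holds on $\Pd$. In matrix notation it is the asserted formula.

For regularity we compute the components of the cluster bivector $\Pi$ that involve the flag $\B$. Let $\sigma_\B:\g\to T_\B\mathcal B$ be the infinitesimal action. By \eqref{glue}, $d\B=\sigma_\B\theta_a=\sigma_\B\theta_b$. Use the first expression in the left tensor factor and the second in the right one. Then $\br ab=R$ gives
\begin{gather*}
(\theta_{b_1}\otimes d\B)(\Pi)=(1\otimes\sigma_\B)R,\qquad
(d\B\otimes\theta_{b_2})(\Pi)=(\sigma_\B\otimes1)R,\\
(d\B\otimes d\B)(\Pi)=(\sigma_\B\otimes\sigma_\B)R.
\end{gather*}
Together with \eqref{bb} and skew-symmetry, this accounts for all components of $\Pi$ in $\B_+\times\B_-\times\mathcal B$, and each of them is regular. Since $\Pd$ is a smooth closed subvariety of this product, $\Pi$ is regular on $\Pd$. \qed

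\subsection{Proof of Theorem \ref{main}}

Put $A=\cO(\B_+\times\B_-)$. Let $K_0$ be its field of fractions, embedded by $\pi^*$ in the function field $K$ of $\Pd$. By the definition of the $W$-action, $K/K_0$ is a Galois extension with group $W$.

We find the invariants by the usual Stein factorization argument. The map $\pi$ is projective, so $\cO(\Pd)$ is a finite $A$-module. Conversely, an element of $K$ that is integral over $A$ is regular on the smooth, hence normal, variety $\Pd$. Thus $\cO(\Pd)$ is the integral closure of $A$ in $K$. In particular it is stable under $W$. Since $A$ is integrally closed,
\[
\cO(\Pd)^W=\cO(\Pd)\cap K_0=A.
\]

By Theorem \ref{formula}, the cluster bracket preserves $\cO(\Pd)$ and restricts on $A$ to the bracket of Lemma \ref{dual}. A derivation of $K$ that vanishes on $K_0$ is zero, because $K/K_0$ is finite and separable. Hence the $\mu_i$, which are central in $A$, are central in $K$. For the same reason the bracket of $K_0$ has only one extension to $K$, and so $W$ preserves that extension.

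Finally, $\mathcal I\subset A$ is the ideal of $\G^*$. By Lemma \ref{dual}, restriction to $\G^*$ is an isomorphism of Poisson algebras
\[
\cO(\Pd)^W\big/\,\mathcal I=A/\mathcal I\;\stackrel{\sim}{\longrightarrow}\;\cO(\G^*).
\]
This is the same map as in \cite{S1}, and the theorem is proved. \qed

\end{document}
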